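\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{corr}[theo]{Corollary}
\newtheorem{result}{Result}
\newtheorem{assumption}{Assumption}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\K}{\mathcal K}
\newcommand{\h}{\mathfrak h}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\vk}{\mathbf k}
\newcommand{\vq}{\mathbf q}
\newcommand{\vp}{\mathbf p}
\newcommand{\vr}{\mathbf r}
\newcommand{\vG}{\mathbf G}
\newcommand{\ud}{\,\mathrm d}
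\newcommand{\kb}[2]{|#1\rangle\langle #2|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[A spectral gap in magic angle graphene]{A uniform spectral gap for interacting electrons in magic angle graphene}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At the chiral limit, the flat-band interacting Hamiltonian of magic angle twisted bilayer graphene (TBG) has two ferromagnetic Slater determinants as exact ground states. We prove that the rest of its many-body spectrum lies above a positive constant that does not depend on the size of the system. This holds at every magic angle of TBG and of equal angle twisted trilayer graphene, for any number of flat bands and on every momentum grid. For general flat bands with the same symmetries, we show that such a gap is equivalent to uniqueness of the two ferromagnets in Hartree-Fock theory, and also to an irreducibility condition on the form factors. With spin or valley included, the gap on a torus of side $L$ is of exact order $L^{-2}$, while the charge gap stays open. Finally, we prove a conjecture of Stubbs, Becker and Lin, that Slater determinants span the zero energy space, for real analytic Bloch functions on fine grids, and we disprove it for smooth ones.
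\end{abstract}

\maketitle

\section{Introduction}

At a magic angle, the chiral model of twisted bilayer graphene (TBG) has exactly flat bands \cite{TKV}. Projecting the electron repulsion onto these bands gives the flat-band interacting (FBI) Hamiltonian. This operator is nonnegative, and it annihilates the two Slater determinants $\Psi_\pm$ that fill all flat-band states on one sublattice \cite{Bultinck,Lian}. These ferromagnetic states are a standard model for the correlated insulator at half filling. To justify that picture one would like to know that there are no other ground states, and that every other eigenstate costs an energy which survives the thermodynamic limit.

The mathematical study of the first question was begun by Becker, Lin and Stubbs \cite{BLS}. Their main theorem gives two conditions on the form factors under which $\Psi_\pm$ are the only ground states among uniformly half-filled, translation invariant Slater determinants. They verified the conditions for TBG with two or four flat bands, and for equal angle twisted trilayer graphene (eTTG) with four. For TBG with two flat bands, Stubbs, Becker and Lin \cite{SBL} extended uniqueness to all Slater determinants, and Stubbs, Ragone, MacDonald and Lin \cite{SRML} then found all many-body ground states on sufficiently fine grids, including spin and valley. The coercivity of the Hartree-Fock functional was recently studied by Stubbs and Zworski \cite{SZ}.

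Less is known about the second question, which is posed as an open problem in \cite{SRML}. One can compute the energies of states obtained from a ferromagnet by adding a particle, a hole or a pair \cite{BLS,TBGV}, but this bounds the gap only from above. The gap of the Laughlin state on the sphere was recently established in \cite{Laughlin}. That result concerns a different Hamiltonian and is not used here. In this paper we answer both questions, for any number of flat bands.

\subsection{Notation}
We mostly follow \cite{BLS}. Operators on Fock space carry a hat, and $A^\dag$ is the adjoint of $A$. There are $2M$ flat bands, and each comes in $F$ flavors. The model of \cite{BLS} has $F=1$. Including valley gives $F=2$, and including spin as well gives $F=4$ \cite[Section 3]{SRML}. The momentum grid $\K$ has $N_\vk=n_1n_2$ points, and we put
\[
\ell=\min(n_1,n_2),\qquad L=\max(n_1,n_2).
\]
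A statement holds \emph{for all fine grids} if it holds whenever $\ell$ exceeds some fixed $\ell_0$. Constants $c,C,\gamma>0$ may depend on the bands, the interaction and $F$, but never on the grid or the state. We write $\hat H$ for the FBI Hamiltonian and $\hat N$ for the number operator. For a finite dimensional subspace $W$ of a Hilbert space, $\fsl(W)$ denotes the traceless operators on $W$, extended by zero on $W^\perp$.

\subsection{Main results}
The first result replaces the sufficient conditions of \cite{BLS} by a necessary and sufficient one, and replaces Hartree-Fock uniqueness by a gap on the whole Fock space.

\begin{result}[Main result. Informal version of Theorem \ref{thm:main}]\label{res:main}
Let $F=1$. If $\Psi_\pm$ are the only Slater determinants of zero energy on fine grids, then they span the kernel of $\hat H$, and all other eigenvalues exceed a constant independent of the grid. This happens exactly when the form factors have no nontrivial intertwiner.
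\end{result}

\begin{result}[Informal version of Theorem \ref{thm:flavor}]
Under the same condition, a state with $m$ electrons more or fewer than half filling has energy at least $cm$, for every $F$. For $F\ge2$ the spectral gap is of exact order $L^{-2}$.
\end{result}

For the graphene models, no condition has to be assumed.

\begin{result}[Informal version of Theorem \ref{thm:tbg}]
These conclusions hold for chiral TBG and eTTG, at every magic angle of any multiplicity and on every grid.
\end{result}

It was conjectured in \cite{SBL} that the ground states of any frustration-free FBI Hamiltonian are linear combinations of its Hartree-Fock ground states. The case of TBG with two flat bands is the main theorem of \cite{SRML}.

\begin{result}[Informal version of Theorem \ref{thm:span}]
The conjecture is true on fine grids whenever the Bloch functions are real analytic, with no symmetry assumption. It is false for some smooth Bloch functions.
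\end{result}

\subsection{Discussion and open questions}
A state of low energy is almost annihilated by the local densities. These operators are bounded, so the state is also almost annihilated by their iterated commutators. We show that the commutators approximate every local one-body operator that preserves the two sublattices and has the same trace on both. The approximation error can be absorbed, and so $\hat H$ controls the number of places where a state fails to look like $\Psi_+$ or $\Psi_-$. With localized orthonormal orbitals, this would compare $\hat H$ with an Ising model. Chern bands have no such basis, so we use an overcomplete frame and a product of noncommuting projections.

Several ingredients are borrowed. Our local estimate is a quantitative counterpart of the fact, shown in \cite{SRML}, that ground states are annihilated by transfer operators within a sublattice sector. The use of representation theory to list the ground states also follows that paper. Localized tight frames are due to Kuchment \cite{Kuchment}, and the comparison along paths is modeled on Diaconis and Saloff-Coste \cite{DSC}. The last step combines the noncommutative union bound \cite{Sen,Gao}, used for gaps in \cite{AAV}, with a standard estimate for successive projections \cite{Xu}. Our Lemma \ref{lem:lie} is related to Baranov's classification of finitary Lie algebras \cite{Baranov}, but positivity allows a short direct proof.

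The constants come from a density argument, and we obtain no numerical value for the gap. We also do not treat perturbations away from the magic angle or the chiral limit. Both problems are left open.

\subsection{Organization}
\begin{itemize}
\item Section \ref{sec:model} defines the model, and Section \ref{sec:statements} states the general theorems.
\item Section \ref{sec:inter} relates intertwiners to Hartree-Fock ground states.
\item Section \ref{sec:lie} studies the Lie algebra of the densities and proves Theorem \ref{thm:span}.
\item Section \ref{sec:local} proves the local energy estimate.
\item Section \ref{sec:proof} deduces Theorems \ref{thm:main} and \ref{thm:flavor}.
\item Section \ref{sec:appl} treats TBG and eTTG.
\item Appendix \ref{app:lie} contains the proof of Lemma \ref{lem:lie}.
\end{itemize}

\section{The Flat-Band Interacting Hamiltonian and its Symmetries}\label{sec:model}

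\subsection{Flat Bands and Form Factors}
Let $\Gamma=\ZZ\mathbf v_1+\ZZ\mathbf v_2$ be the moir\'e lattice, with unit cell $\Omega$. Let $\Gamma^*=\ZZ\mathbf g_1+\ZZ\mathbf g_2$, where $\mathbf v_i\cdot\mathbf g_j=2\pi\delta_{ij}$, and let $\Omega^*=\RR^2/\Gamma^*$. Translation by $x\in\Gamma$ is denoted by $\tau_x$. The single particle Hamiltonian enters only through its flat bands.

\begin{assumption}\label{as:bands}
For each $\vk\in\Omega^*$ we are given a $2M$-dimensional space $E_\vk$ of functions $\psi:\RR^2\to\CC^d$ with $\psi(\vr+x)=e^{i\vk\cdot x}\psi(\vr)$ for $x\in\Gamma$. Locally in $\vk$ it has an $L^2(\Omega)$-orthonormal basis $\psi_{n\vk}(\vr)$ which is smooth in $(\vk,\vr)$.
\end{assumption}

For $\vq\in\RR^2$, let $T_\vq:E_{\vk+\vq}\to E_\vk$ be multiplication by $e^{-i\vq\cdot\vr}$ followed by orthogonal projection. Its matrix is the form factor $\Lambda_\vk(\vq)$ of \cite{BLS}. We have $T_\vq^\dag=T_{-\vq}$. For small $\vq$, the map $T_\vq$ is invertible for all $\vk$.

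\subsection{The Interacting Hamiltonian}
The grid $\K\subset\Omega^*$ is the subgroup generated by $\mathbf g_1/n_1$ and $\mathbf g_2/n_2$. Put
\[
\Gamma_\K=\ZZ n_1\mathbf v_1+\ZZ n_2\mathbf v_2,\qquad \TT=\RR^2/\Gamma_\K,\qquad \h=\bigoplus_{\vk\in\K}E_\vk\subset L^2(\TT;\CC^d).
\]
The Fock space is $\bigwedge(\h\otimes\CC^F)$. Writing $\mathrm d\Gamma$ for second quantization, we define
\[
\hat\rho(Z)=\mathrm d\Gamma(Z\otimes1)-\tfrac F2\tr Z,\qquad Z\in\End(\h).
\]
With $\|\cdot\|_1$ the trace norm, these operators satisfy
\begin{equation}\label{eq:rho}
[\hat\rho(Z),\hat\rho(Y)]=\hat\rho([Z,Y]),\qquad\hat\rho(Z)^\dag=\hat\rho(Z^\dag),\qquad\|\hat\rho(Z)\|\le2F\|Z\|_1.
\end{equation}
The FBI Hamiltonian is
\begin{equation}\label{eq:H}
\hat H=\frac1{N_\vk|\Omega|}\sum_{\vq\in\K+\Gamma^*}\hat V(\vq)\,\hat\rho(T_\vq)^\dag\hat\rho(T_\vq).
\end{equation}
Here $\hat V$ is any even, bounded, continuous and strictly positive function on $\RR^2$. The gate-screened Coulomb interaction is an example.

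Define the projected density at the point $\vr$ by
\[
\langle v,B_\vr v'\rangle=\langle v(\vr),v'(\vr)\rangle_{\CC^d},\qquad v,v'\in\h.
\]
It is positive semidefinite and has rank at most $d$. The $T_\vq$ in \eqref{eq:H} are the Fourier coefficients of $\vr\mapsto B_\vr$. Therefore $\ker\hat H$ is the joint kernel of the $\hat\rho(B_\vr)$. By \eqref{eq:rho}, it is annihilated by the whole Lie algebra they generate.

For a subspace $\fa\subset\h\otimes\CC^F$, let $\Psi_\fa$ be the Slater determinant that fills $\fa$. If $Z\otimes1$ preserves $\fa$, then
\begin{equation}\label{eq:slater}
\hat\rho(Z)\Psi_\fa=\big(\tr (Z\otimes1)|_\fa-\tfrac F2\tr Z\big)\Psi_\fa.
\end{equation}

\begin{lemm}\label{lem:howe}
Let $V_1,\dots,V_s$ be finite dimensional. The space of vectors in $\bigwedge(\bigoplus_iV_i\otimes\CC^{m_i})$ annihilated by $\bigoplus_i\fsl(V_i)$ is spanned by the Slater determinants of the subspaces $\bigoplus_iV_i\otimes W_i$, where $W_i\subset\CC^{m_i}$.
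\end{lemm}
\begin{proof}
The Fock space factorizes, so we may take $s=1$. Skew Howe duality \cite{Howe} states that $\bigwedge(V\otimes\CC^m)=\bigoplus_\lambda\mathbb S_\lambda V\otimes\mathbb S_{\lambda'}\CC^m$, where $\mathbb S_\lambda$ is the Schur functor and $\lambda'$ is the transposed partition. The module $\mathbb S_\lambda V$ is trivial for $\fsl(V)$ only when $\lambda$ has $\dim V$ rows of a common length $j$. That summand is irreducible under $GL_m$ and contains the determinant of $V\otimes\CC^j$. It is therefore spanned by the orbit of this determinant.
\end{proof}

\subsection{Symmetries and Ferromagnetic Slater Determinants}
We use the sublattice, layer and composite symmetries of \cite[Section 4]{BLS} in the following form.

\begin{assumption}\label{as:symm}
There is an orthogonal splitting $\CC^d=\CC^d_+\oplus\CC^d_-$ such that $E_\vk=E_\vk^+\oplus E_\vk^-$, where functions in $E_\vk^\pm$ take values in $\CC^d_\pm$. There are a unitary $\mathsf L$ and an antiunitary $\mathsf Q$ on $\CC^d$ such that $\mc L\psi(\vr)=\mathsf L\psi(-\vr)$ maps $E^\pm_\vk$ onto $E^\pm_{-\vk}$, and $\mc Q\psi(\vr)=\mathsf Q\psi(-\vr)$ maps $E_\vk^\pm$ onto $E_\vk^\mp$.
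\end{assumption}

In bases related by $\mc Q$, the form factor is $A_\vk(\vq)\oplus\overline{A_\vk(\vq)}$. We write $\h=\h_+\oplus\h_-$ for the two \emph{sectors}, and $P_\pm$ for the projections onto them.

\begin{defi}
An operator $Z$ is \emph{balanced} if it is block diagonal, $Z=Z_+\oplus Z_-$, and $\tr Z_+=\tr Z_-$. A \emph{ferromagnetic Slater determinant} is a state $\Psi_\fa$ with
\[
\fa=(\h_+\otimes W_+)\oplus(\h_-\otimes W_-),\qquad\dim W_++\dim W_-=F.
\]
We denote the span of these states by $\mc G$, and the projection onto $\mc G$ by $\hat P_{\mc G}$. For $F=1$ there are two such states, $\Psi_\pm=\Psi_{\h_\pm}$.
\end{defi}

Balanced operators form a Lie algebra. Lemma \ref{lem:howe} and \eqref{eq:slater} give
\begin{equation}\label{eq:G}
\mc G=\{\Psi:\hat\rho(Z)\Psi=0\text{ for all balanced }Z\}.
\end{equation}
The antiunitary $\mc J=\mc Q\mc L$ acts pointwise in $\vr$. It commutes with $B_\vr$ and exchanges the sectors, so $B_\vr$ is balanced. This recovers the known inclusion $\mc G\subset\ker\hat H$.

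\section{The Ground States and the Gap of the Interacting Hamiltonian}\label{sec:statements}

\subsection{Rigorous Statement of Result \ref{res:main}}

\begin{defi}
An \emph{intertwiner} of momentum $\vp\in\Omega^*$ is a family of linear maps $X_\vk:E_\vk\to E_{\vk+\vp}$ such that $X_\vk T_\vq=T_\vq X_{\vk+\vq}$ for all $\vk\in\Omega^*$ and $\vq\in\RR^2$. It is \emph{trivial} if it is zero, or if $\vp=0$ and $X=aP_++bP_-$ with constants $a,b$.
\end{defi}

\begin{theo}[Main theorem]\label{thm:main}
Suppose that Assumptions \ref{as:bands} and \ref{as:symm} hold, and let $F=1$. The following are equivalent.
\begin{enumerate}
\item[(a)] For all fine grids, the only Slater determinants in $\ker\hat H$ are $\Psi_+$ and $\Psi_-$.
\item[(b)] Every intertwiner is trivial.
\item[(c)] There is $\gamma>0$ such that, for all fine grids and on the whole Fock space,
\[
\hat H\ge\gamma\big(1-\kb{\Psi_+}{\Psi_+}-\kb{\Psi_-}{\Psi_-}\big).
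\]
\end{enumerate}
\end{theo}

Conditions (1) and (2) below are the hypotheses of the main theorem of \cite{BLS}. They take care of the intertwiners of momentum zero.

\begin{corr}\label{cor:BLS}
Suppose that Assumptions \ref{as:bands} and \ref{as:symm} hold and that, for some $\vk_*\in\Omega^*$,
\begin{enumerate}
\item $\operatorname{Im}\tr A_{\vk_*}(\vG)\ne0$ for some $\vG\in\Gamma^*$;
\item the matrices $A_{\vk_*}(\vG)$, $\vG\in\Gamma^*$, have no nontrivial common invariant subspace.
\end{enumerate}
If the functions $\vk\mapsto\operatorname{Re}\tr A_\vk(\vG)$, $\vG\in\Gamma^*$, have no common nonzero period in $\Omega^*$, then \textup{(a)--(c)} hold.
\end{corr}

\subsection{Spin, Valley and the Charge Gap}

\begin{theo}\label{thm:flavor}
Suppose that Assumptions \ref{as:bands} and \ref{as:symm} and condition \textup{(b)} hold, and let $F\ge1$. For all fine grids, $\ker\hat H=\mc G$ and
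\[
\hat H\ge c\,|\hat N-FMN_\vk|,\qquad\hat H\ge cL^{-2}(1-\hat P_{\mc G}).
\]
If $F\ge2$, the smallest positive eigenvalue of $\hat H$ is at most $CL^{-2}$.
\end{theo}

\subsection{Ground States without Symmetry or Irreducibility}
Call $\K$ \emph{connected} if any two of its points are joined by steps $\vk\to\vk+\vq$ within $\K$ for which $\Lambda_\vk(\vq)$ is invertible. All fine grids are connected. So are the grids considered in \cite{BLS,SBL}, by \cite[Lemma 7.1]{BLS}.

\begin{theo}\label{thm:span}
Suppose that Assumption \ref{as:bands} holds and that the functions in each $E_\vk$ are real analytic in $\vr$. If $\K$ is connected and $N_\vk\ge5d^6$, then $\ker\hat H$ is spanned by Slater determinants, for every $F$.

On the other hand, there are bands satisfying Assumption \ref{as:bands} such that, for $F=1$ and every grid, $\ker\hat H$ is one dimensional and contains no Slater determinant.
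\end{theo}

\section{Intertwiners and Hartree-Fock Ground States}\label{sec:inter}

A \emph{word} is a product $W=T_{\vq_1}\cdots T_{\vq_m}$, and its momentum is $\sum_j\vq_j\in\Omega^*$. A \emph{loop} is a word of momentum zero. A loop acts on each $E_\vk$ by a map $W_\vk$ that depends smoothly on $\vk$.

\begin{lemm}\label{lem:loops}
A linear map $X_\vk:E_\vk\to E_{\vk+\vp}$, given at a single point $\vk$ and commuting with all loops, extends uniquely to an intertwiner.
\end{lemm}
\begin{proof}
For each $\vq$, choose a word $W$ of momentum $\vq$ that is invertible on all fibers, for instance $(T_{\vq/m})^m$ with $m$ large. We are forced to put $X_{\vk+\vq}=W^{-1}X_\vk W$. If $W'$ is any word of the same momentum, then $W'W^{-1}=(W'W^\dag)(WW^\dag)^{-1}$ commutes with $X_\vk$. Hence $W'X_{\vk+\vq}=X_\vk W'$. Applying this identity to the word $WT_{\vq'}$ gives
\[
WT_{\vq'}X_{\vk+\vq+\vq'}=X_\vk WT_{\vq'}=WX_{\vk+\vq}T_{\vq'},
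\]
and we cancel $W$.
\end{proof}

Products, adjoints and the four blocks $P_\sigma XP_{\sigma'}$ of intertwiners are again intertwiners. If $X$ is a block, then $X^\dag X$ has momentum zero. This gives the following fact.
\begin{equation}\label{eq:schur}
\parbox{0.8\textwidth}{If all intertwiners of momentum zero are trivial, then every nonzero block of an intertwiner is a constant multiple of a unitary between two sectors.}
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:BLS}]
By (1) and (2), the families $A_{\vk_*}(\vG)$ and $\overline{A_{\vk_*}(\vG)}$ are irreducible and inequivalent. By Schur's lemma, an intertwiner of momentum zero is trivial at $\vk_*$, and hence everywhere. By \eqref{eq:schur}, a nonzero intertwiner of momentum $\vp$ makes $A_\vk(\vG)$ similar to $A_{\vk+\vp}(\vG)$ or to its complex conjugate, for all $\vk$ and $\vG$. Then $\vp$ is a common period, so $\vp=0$. Thus (b) holds, and Theorem \ref{thm:main} applies.
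\end{proof}

\subsection{Proof that (a) implies (b)}
Suppose that a nontrivial intertwiner exists. We first find one whose momentum has finite order in $\Omega^*$. We may assume that those of momentum zero are trivial. Let $\Sigma$ be the set of momenta of nonzero intertwiners from $E^+$ to $E^+$. It is a subgroup by \eqref{eq:schur}. It is closed by Lemma \ref{lem:loops}, since a limit of maps $E_0^+\to E^+_{\vp_j}$ of norm one that commute with all loops has the same two properties. If $\Sigma\ne\{0\}$, it therefore contains a nonzero element of finite order.

Suppose that $\Sigma=\{0\}$. Conjugation by $\mc Q$ shows that the intertwiners from $E^-$ to $E^-$ are trivial too. So there is a nonzero intertwiner $X$ from $E^-$ to $E^+$, say of momentum $\vp$. The intertwiner $\mc LX\mc L^{-1}$ has momentum $-\vp$. Hence $X(\mc LX\mc L^{-1})^\dag$ is a nonzero intertwiner from $E^+$ to $E^+$ of momentum $2\vp$, and $2\vp=0$.

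In either case, arbitrarily fine grids contain the momentum of a nontrivial intertwiner. On such a grid it defines an operator on $\h$ that commutes with every $B_\vr$. This operator is not a combination of $P_\pm$, by the uniqueness in Lemma \ref{lem:loops}. Since $\mc J$ exchanges the sectors, Schur's lemma leaves two possibilities.
\begin{itemize}
\item The sector $\h_+$ has a nontrivial invariant subspace $\mathfrak b$. Put $\fa=\mathfrak b\oplus\mc J(\h_+\ominus\mathfrak b)$.
\item An isomorphism $\h_+\to\h_-$ commutes with every $B_\vr$. Let $\fa$ be its graph.
\end{itemize}
In both cases $\fa\neq\h_\pm$ is invariant and $\tr B_\vr|_\fa=\frac12\tr B_\vr$. By \eqref{eq:slater}, $\hat H\Psi_\fa=0$, so (a) fails.\qed

\subsection{Irreducibility in Infinite Volume}
Let $\h^\infty=\int^\oplus E_\vk\ud\vk\subset L^2(\RR^2;\CC^d)$ be the flat-band space on the plane. Its elements are continuous and satisfy $|v(\vr)|\le C\|v\|$. We define $B_\vr$, $T_\vq$, $P_\pm$ and $\h^\infty_\pm$ as before.

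\begin{lemm}\label{lem:commutant}
If \textup{(b)} holds, then every bounded operator on $\h^\infty$ that commutes with all $B_\vr$ is a linear combination of $P_+$ and $P_-$.
\end{lemm}
\begin{proof}
Such an operator $Y$ commutes with $T_\vq=\int e^{-i\vq\cdot\vr}B_\vr\ud\vr$, and so with all loops. Its distribution kernel satisfies $W_\vk Y(\vk,\vk')=Y(\vk,\vk')W_{\vk'}$. Fix $\vk\ne\vk'$. By (b) and Lemma \ref{lem:loops}, there are finitely many loops $W^j$ for which the linear map $X\mapsto(W^j_\vk X-XW^j_{\vk'})_j$ is injective. This map has a smooth left inverse near $(\vk,\vk')$, so the kernel of $Y$ vanishes there.

It follows that $1_AY1_{A'}=0$ for disjoint compact sets $A,A'\subset\Omega^*$. Since $Y$ is bounded, the same holds for disjoint measurable sets. Thus $Y$ is multiplication by a matrix function $Y_\vk$. For almost every $\vk$, it commutes with a countable dense set of loops, and so with all loops. By (b) and Lemma \ref{lem:loops}, $Y_\vk=y_+(\vk)P_++y_-(\vk)P_-$. Commutation with $T_\vq$ for small $\vq$ shows that $y_\pm$ are constant.
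\end{proof}

From now on, condition (b) is used only through this lemma.

\section{The Lie Algebra Generated by the Projected Densities}\label{sec:lie}

An irreducible family of matrices may generate a small Lie algebra. The next lemma shows that this cannot happen for positive matrices of small rank.

\begin{lemm}\label{lem:lie}
Let $\mc P$ be a set of positive semidefinite operators of rank at most $d$ on a Hilbert space $V_1\oplus\dots\oplus V_s$. Suppose that the commutant of $\mc P$ is spanned by the projections onto the $V_i$, and that $5d^5\le\dim V_i\le\infty$ for all $i$. Let $\g$ be the complex Lie algebra generated by $\mc P$. Then each $V_i$ has a dense $\g$-invariant subspace $D_i$ such that $\fsl(W)\subset\g$ for every finite dimensional $W\subset D_i$.
\end{lemm}
\begin{proof}
See Appendix \ref{app:lie}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:span}]
Write $\h$ as an orthogonal sum of subspaces that are irreducible under the $B_\vr$. Functions from different summands are orthogonal at every point, because $\langle v(\vr),v'(\vr)\rangle=\langle v,B_\vr v'\rangle=0$. Finitely many nonzero analytic functions are simultaneously nonzero at some point. Hence there are at most $d$ summands.

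Let $V$ be one of them. The space $\tilde V=\sum_x\tau_xV$ is a direct sum of at most $d$ irreducible subspaces, each of dimension $\dim V$. Being translation invariant, it is also the direct sum of the spaces $\tilde V\cap E_\vk$. These all have the same dimension, because $\K$ is connected. Therefore $\dim V\ge N_\vk/d\ge5d^5$.

Now write $\h\otimes\CC^F=\bigoplus_iV_i\otimes\CC^{m_i}$ with the $V_i$ irreducible and inequivalent. Lemma \ref{lem:lie}, applied to $\bigoplus_iV_i$, shows that $\ker\hat H$ is annihilated by $\bigoplus_i\fsl(V_i)$. So $\ker\hat H$ lies in the span of the determinants in Lemma \ref{lem:howe}. By \eqref{eq:slater}, each of these is a joint eigenvector of the $\hat\rho(B_\vr)$. The joint kernel is therefore spanned by those whose eigenvalues all vanish.

For the counterexample, take $d=2M=4$ and let $J_1,J_2,J_3$ be the spin $\frac32$ matrices. Choose a real smooth function $\chi$, compactly supported in the interior of $\Omega$, with $\int\chi^2=1$. Choose small real smooth functions $f_1,f_2,f_3$ that are linearly independent on $\{\chi\ne0\}$ and satisfy $\int\chi^2f_j=0$. The four columns of $\chi\,(1+\sum_jf_jJ_j)^{1/2}$ and their translates are orthonormal. Their Bloch sums satisfy Assumption \ref{as:bands}.

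Here $\h$ consists of one copy of $\CC^4$ for each cell, and the $B_\vr$ span the operators $1,J_1,J_2,J_3$ on each copy. So a state has zero energy exactly when each cell holds two electrons of total spin zero. The space $\bigwedge^2\CC^4$ is the sum of spin $2$ and spin $0$, so there is exactly one such state. By Schur's lemma its one-body density matrix is $\frac12$ times the identity. It is therefore not a Slater determinant.
\end{proof}

\section{A Local Energy Estimate}\label{sec:local}

In this section and the next, Assumptions \ref{as:bands} and \ref{as:symm} and the conclusion of Lemma \ref{lem:commutant} are in force.

\subsection{A Localized Frame}
A partition of unity gives smooth sections $s_1,\dots,s_m$ of the bundle $E^+$, none identically zero, with $\sum_a\kb{s_a(\vk)}{s_a(\vk)}=1$ on each $E_\vk^+$. Put
\[
\phi_{+,a,x}=\tau_x\frac1{|\Omega^*|}\int_{\Omega^*}s_a(\vk)\ud\vk,\qquad\phi_{-,a,x}=\mc J\phi_{+,a,x},\qquad x\in\Gamma.
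\]
These are Schwartz functions. We abbreviate the index by $i=(\sigma,a,x)$ and write $x_i=x$. Let $v^\K=\sum_{\lambda\in\Gamma_\K}\tau_\lambda v$ denote periodization, and put $\varphi_i=\phi_i^\K$. For the $\varphi_i$, the position $x_i$ ranges over the set of cells $\mc C=\Gamma/\Gamma_\K$.

For $\psi\in E^+_\vk$ we have $\int_{\RR^2}\langle\phi_{+,a,x},\psi\rangle=e^{i\vk\cdot x}\langle s_a(\vk),\psi\rangle_{L^2(\Omega)}$. Parseval's identity then gives
\begin{equation}\label{eq:frame}
\sum_i\kb{\phi_i}{\phi_i}=1\ \text{ on }\h^\infty,\qquad\sum_i\kb{\varphi_i}{\varphi_i}=1\ \text{ on }\h.
\end{equation}

Let $|x|$ be the graph distance to $0$ in $\Gamma\cong\ZZ^2$ or in $\mc C$, and let $\langle x\rangle=1+|x|$. For vectors and operators on $\h^\infty$, define
\[
\|v\|_w=\sum_i\langle x_i\rangle|\langle\phi_i,v\rangle|,\qquad\|Z\|_w=\sum_{i,j}\langle x_i\rangle\langle x_j\rangle|Z_{ij}|,\qquad Z_{ij}=\langle\phi_i,Z\phi_j\rangle.
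\]
On $\h$ we use the same definitions with $\varphi_i$ in place of $\phi_i$. By \eqref{eq:frame},
\[
\|Z\|_1\le\|Z\|_w,\qquad\|ZY\|_w\le\|Z\|_w\|Y\|_w,\qquad\big\|\kb v{v'}\big\|_w=\|v\|_w\|v'\|_w.
\]
Let $\mathfrak B$ be the Banach algebra of block diagonal operators on $\h^\infty$ with $\|Z\|_w<\infty$. For $Z\in\mathfrak B$, put $Z^\K=\sum_{i,j}Z_{ij}\kb{\phi_i^\K}{\phi_j^\K}\in\End(\h)$.

\begin{lemm}\label{lem:period}
For $Z,Y\in\mathfrak B$ we have $\|Z^\K\|_w\le\|Z\|_w$ and $\|Z^\K Y^\K-(ZY)^\K\|_w\le\ell^{-1}\|Z\|_w\|Y\|_w$.
\end{lemm}
\begin{proof}
Write $i\equiv i'$ if two indices differ by a translation in $\Gamma_\K$. Then
\begin{equation}\label{eq:entries}
(Z^\K)_{ij}=\sum_{i'\equiv i,\ j'\equiv j}Z_{i'j'}.
\end{equation}
This gives the first bound, since distances do not increase in the quotient. The $(i,j)$ entry of $Z^\K Y^\K-(ZY)^\K$ is the sum of $Z_{i'l}Y_{l'j'}$ over $i'\equiv i$, $j'\equiv j$ and $l\equiv l'$ with $l\ne l'$. In every such term $\langle x_l\rangle\langle x_{l'}\rangle\ge\ell$, which gives the second bound.
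\end{proof}

\subsection{Approximation by Commutators}
Call $f$ \emph{band-limited} if $\hat f\in C_c^\infty(\RR^2)$, and put $T(f)=\int_{\RR^2} f(\vr)B_\vr\ud\vr$ on $\h^\infty$. The map $\vr\mapsto B_\vr$ is continuous into $\mathfrak B$, with $\|B_\vr\|_w\le C(1+|\vr|)^2$. Hence $T(f)\in\mathfrak B$. By \eqref{eq:entries}, $T(f)^\K=\int_\TT f^\K(\vr)B_\vr\ud\vr$ on $\h$, and this operator is balanced.

\begin{prop}\label{prop:dense}
Every balanced element of $\mathfrak B$ is a limit in $\mathfrak B$ of Lie polynomials in operators $T(f)$ with $f$ band-limited.
\end{prop}
\begin{proof}
Using a band-limited approximate identity, we see that each $B_\vr$ is a limit of operators $T(f)$. It is therefore enough to approximate by elements of the Lie algebra $\g\subset\mathfrak B$ generated by the $B_\vr$.

Lemmas \ref{lem:commutant} and \ref{lem:lie} give dense invariant subspaces $D_\sigma\subset\h^\infty_\sigma$. Their elements have finite $w$-norm, since $\kb v{v'}\in\g$ for orthogonal $v,v'\in D_\sigma$. For all $v\in\h^\infty$,
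\[
\|B_\vr v\|_w\le C(1+|\vr|)\,|v(\vr)|\le C'(1+|\vr|)\,\|v\|.
\]
Let $\phi_i$ lie in the sector $\sigma$. Since $D_\sigma$ is dense and invariant, this bound shows that the $w$-closure of $D_\sigma$ contains $B_\vr\phi_i$. It also shows that the integral $\phi_i=\int B_\vr\phi_i\ud\vr$ converges in the $w$-norm. So the $w$-closure of $D_\sigma$ contains $\phi_i$.

Since $\|\phi_i\|_w\le C\langle x_i\rangle$, the expansion $Z=\sum Z_{ij}\kb{\phi_i}{\phi_j}$ converges in $\mathfrak B$. Hence finite sums of operators $\kb v{v'}$ with $v,v'\in D_\sigma$ are dense in the $\sigma$ block of $\mathfrak B$. The trace is continuous, so the traceless sums are dense in the traceless part of that block. These sums lie in $\g$. Finally, any balanced operator becomes traceless in both blocks after we subtract a multiple of a nonzero $B_\vr$.
\end{proof}

\subsection{Comparison along Paths}
Fix a grid and a vector $\Psi$ in Fock space. Put
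\[
\mc E=\langle\Psi,\hat H\Psi\rangle^{1/2},\qquad|Z|_\Psi=\Big(\sum_{x\in\mc C}\|\hat\rho(\tau_xZ\tau_x^{-1})\Psi\|^2\Big)^{1/2}.
\]
This is a translation invariant seminorm on $\End(\h)$. By \eqref{eq:rho},
\begin{align}
\big|[Z,Y]\big|_\Psi&\le2F\big(\|Z\|_1|Y|_\Psi+\|Y\|_1|Z|_\Psi\big),\label{eq:comm}\\
|e^{iY}Ze^{-iY}|_\Psi&\le|Z|_\Psi+2F\|Z\|_1|Y|_\Psi\qquad(Y=Y^\dag).\label{eq:conj}
\end{align}
For \eqref{eq:conj}, we use $\hat\rho(e^{iY}Ze^{-iY})=e^{i\hat\rho(Y)}\hat\rho(Z)e^{-i\hat\rho(Y)}$ and $\|(e^{-i\hat\rho(Y)}-1)\Psi\|\le\|\hat\rho(Y)\Psi\|$.

For band-limited $f$, expand $f^\K$ in a Fourier series and apply Parseval's identity on $\mc C$. This gives
\begin{equation}\label{eq:Tf}
|T(f)^\K|_\Psi^2=\frac1{N_\vk|\Omega|^2}\sum_{\vq\in\K}\Big\|\sum_{\vG\in\Gamma^*}\hat f(-\vq-\vG)\,\hat\rho(T_{\vq+\vG})\Psi\Big\|^2\le C_f\,\mc E^2.
\end{equation}
Indeed, the inner sum has a bounded number of nonzero terms, and $\hat V$ is bounded below on compact sets.

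Let $S=S^+\oplus S^-\subset\h^\infty$ be the span of the $\phi_i$ with $|x_i|\le1$. Translates of a nonzero $L^2$ function are linearly independent, so $\dim S^\pm\ge2$. For $x\in\mc C$, let $S_x=S_x^+\oplus S_x^-=\tau_xS^\K\subset\h$. Define $\mathsf G$ on $S$ by $\langle v,\mathsf Gv'\rangle=\langle v^\K,v'^{\,\K}\rangle$. Then $\mathsf G\to1$ as $\ell\to\infty$, and we assume from now on that $\|\mathsf G-1\|\le\frac12$. In particular, the unit vectors $e_i=\varphi_i/\|\varphi_i\|$ are defined. Put
\[
\kappa=\sup\{|Z|_\Psi:\ Z\text{ is balanced and supported on }S_0,\ \|Z\|\le1\}<\infty.
\]
Our goal is to show that $\kappa\le C\mc E$.

Write $n(u)=\kb uu$ and $e_\pm=e_{\pm,1,0}$. For block diagonal $Z$, define the balanced operator
\[
Z^\circ=Z+(\tr Z_+)\,n(e_-)+(\tr Z_-)\,n(e_+).
\]

\begin{lemm}\label{lem:path}
If $i$ and $j$ belong to the same sector, then
\begin{equation}\label{eq:path}
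\big|\,\kb{\varphi_i}{\varphi_j}^\circ\big|_\Psi\le C(1+|x_i|+|x_j|)\,\kappa.
\end{equation}
Consequently, $|Z|_\Psi\le C\|Z\|_w\,\kappa$ for every balanced $Z$.
\end{lemm}
\begin{proof}
Let $\sigma$ be the sector. Say that $u,u'\in\h_\sigma$ differ by a \emph{move} if $\|u\|=\|u'\|\le3$ and $u-u'\in S_x$ for some $x$. In that case their projections onto $S_x^\sigma$ have equal norms. Since $\dim S_x^\sigma\ge2$, we can write $u'=e^{iY}u$ with $Y=Y^\dag\in\fsl(S_x^\sigma)$ and $\|Y\|\le\pi$. The unitary $e^{iY}$ fixes the other sector, so $n(u')^\circ=e^{iY}n(u)^\circ e^{-iY}$. By \eqref{eq:conj}, a move changes $|n(u)^\circ|_\Psi$ by at most $C\kappa$.

By polarization,
\[
\kb{e_i}{e_j}=\frac18\sum_{\zeta^4=1}\zeta\,n(e_i+2\zeta e_j).
\]
Fix $u=e_i+2\zeta e_j$, so that $1\le\|u\|\le3$. For each cell $y$, the intermediate value theorem gives $t_y\ge0$ such that $u_y=e_i+t_ye_{\sigma,1,y}$ has norm $\|u\|$. Starting from $u$, pass through the vectors $u_y$ as $y$ follows a shortest path from $x_j$ to $x_i$. The last of these lies in $S_{x_i}$. Then pass through the vectors $\|u\|e_{\sigma,1,y}$ as $y$ follows a shortest path from $x_i$ to $0$. Every step is a move, and there are at most $2+2|x_i|+|x_j|$ steps. The final vector $u'=\|u\|e_\sigma$ satisfies $|n(u')^\circ|_\Psi\le9\kappa$. Since $\|\varphi_i\|\le1$, this proves \eqref{eq:path}.

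If $Z$ is balanced, then
\[
Z=\sum_{i,j}Z_{ij}\kb{\varphi_i}{\varphi_j}^\circ-(\tr Z_+)\big(n(e_+)+n(e_-)\big).
\]
The second claim follows, since $1+|x_i|+|x_j|\le\langle x_i\rangle\langle x_j\rangle$.
\end{proof}

\subsection{Absorbing the Approximation Error}

\begin{prop}\label{prop:local}
For all fine grids and all $\Psi$, we have $\kappa\le C\mc E$.
\end{prop}
\begin{proof}
Fix a basis $Z_1,\dots,Z_b$ of the balanced operators on $S$. The map $\iota v=(\mathsf G^{-1/2}v)^\K$ is a unitary from $S$ to $S_0$ that preserves the sectors. So the operators
\[
\tilde Z_t=\iota Z_t\iota^\dag=(\mathsf G^{-1/2}Z_t\mathsf G^{-1/2})^\K
\]
are balanced, and $\kappa\le C\max_t|\tilde Z_t|_\Psi$. Moreover, $\|\tilde Z_t-Z_t^\K\|_w\to0$ as $\ell\to\infty$.

Let $\epsilon>0$. Proposition \ref{prop:dense} gives band-limited functions $f_1,\dots,f_r$ and Lie polynomials $\mathsf p_t$, all independent of the grid, such that
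\[
\|Z_t-\mathsf p_t(T(f_1),\dots,T(f_r))\|_w\le\epsilon.
\]
Put $Y_t=\mathsf p_t(T(f_1)^\K,\dots,T(f_r)^\K)$. This operator is balanced. By Lemma \ref{lem:period}, $\|\tilde Z_t-Y_t\|_w\le2\epsilon$ once $\ell\ge\ell_0(\epsilon)$. The trace norms of the $T(f_j)^\K$ are bounded uniformly in the grid, so \eqref{eq:Tf} and repeated use of \eqref{eq:comm} give $|Y_t|_\Psi\le C_\epsilon\mc E$. Applying Lemma \ref{lem:path} to the balanced operator $\tilde Z_t-Y_t$, we obtain
\[
\kappa\le C'_\epsilon\,\mc E+C_0\,\epsilon\,\kappa,
\]
where $C_0$ does not depend on $\epsilon$. Choosing $\epsilon=1/(2C_0)$ completes the proof.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:flavor}}\label{sec:proof}

\subsection{The Uniform Gap}
Let $F=1$. We have shown that (a) implies (b). If (c) holds, then every ground state has the form $a\Psi_++b\Psi_-$. For $N_\vk\ge2$, its one-body density matrix is $|a|^2P_++|b|^2P_-$, which is a projection only if $ab=0$. So (c) implies (a). It remains to derive (c) from Proposition \ref{prop:local}.

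\emph{Step 1: local projections.}
Let $\hat\Pi_x^\pm$ be the projection onto the states in which $S_x^\pm$ is full and $S_x^\mp$ is empty. Put $\hat\Pi_x=\hat\Pi_x^++\hat\Pi_x^-$. The operator
\[
\sum_t\hat\rho(\tau_x\tilde Z_t\tau_x^{-1})^\dag\hat\rho(\tau_x\tilde Z_t\tau_x^{-1})
\]
acts on the first factor of $\bigwedge S_x\otimes\bigwedge S_x^\perp$. The unitary $\tau_x\iota$ identifies it with a fixed matrix on $\bigwedge S$, independent of $x$ and of the grid. By Lemma \ref{lem:howe} and \eqref{eq:slater}, its kernel is the range of $\hat\Pi_x$. It is therefore at least $c(1-\hat\Pi_x)$. Proposition \ref{prop:local} now gives
\begin{equation}\label{eq:defects}
\sum_{x\in\mc C}\|(1-\hat\Pi_x)\Psi\|^2\le C\mc E^2.
\end{equation}

Number the cells $1,\dots,N_\vk$ so that consecutive cells are neighbors, and put $\hat\Pi=\hat\Pi_{N_\vk}\cdots\hat\Pi_1$. For any vector $\Phi$,
\[
\|\Psi-\hat\Pi_j\Phi\|^2=\|(1-\hat\Pi_j)\Psi\|^2+\|\hat\Pi_j(\Psi-\Phi)\|^2.
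\]
Induction on $j$ and \eqref{eq:defects} yield
\begin{equation}\label{eq:union}
\|\Psi-\hat\Pi\Psi\|^2\le C\mc E^2.
\end{equation}

\emph{Step 2: a single particle contraction.}
Let $p_j$ be the projection onto $S_j$. The part of the sum \eqref{eq:frame} that comes from cell $j$ is supported on $S_j$ and is at most $1$. Hence $\sum_jp_j\ge1$. A unit vector of $S_j$ is a combination, with bounded coefficients, of the frame vectors in cell $j$ and its neighbors. The sums $\sum_{i'}|\langle\varphi_i,\varphi_{i'}\rangle|$ are bounded by their counterparts on the plane. So there is a constant $\beta\geq1$, independent of the grid, with $\sum_{l}\|p_jp_l\|\le\beta$ for all $j$.

Given $v=v_0\in\h$, put $v_j=(1-p_j)v_{j-1}$ and $d_j=p_jv_{j-1}$. Then $p_jv=\sum_{l\le j}p_jp_ld_l$. The Schur test gives
\[
\|v\|^2\le\sum_j\|p_jv\|^2\le\beta^2\sum_j\|d_j\|^2=\beta^2\big(\|v\|^2-\|v_{N_\vk}\|^2\big).
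\]
Thus
\begin{equation}\label{eq:theta}
\|(1-p_{N_\vk})\cdots(1-p_1)\|\le\theta:=(1-\beta^{-2})^{1/2}<1.
\end{equation}

\emph{Step 3: a many-body contraction.}
The spaces $S_j^+$ and $S_{j+1}^+$ share a nonzero frame vector, and this orbital cannot be both full and empty. Hence $\hat\Pi_{j+1}^\pm\hat\Pi_j^\mp=0$, and
\[
\hat\Pi=\hat\Pi^++\hat\Pi^-,\qquad\hat\Pi^\pm=\hat\Pi^\pm_{N_\vk}\cdots\hat\Pi_1^\pm.
\]
Exchange particles and holes in $\h_+$. The Fock space becomes $\bigwedge(\overline{\h_+}\oplus\h_-)$, with vacuum $\Psi_+$, and $\hat\Pi_j^+$ acts on the $m$-particle space as $\bigwedge^m(1-p_j)$. By \eqref{eq:theta}, $\hat\Pi^+$ has norm at most $\theta^m$ there. So it has norm at most $\theta$ on $\Psi_+^\perp$. In the same way, $\hat\Pi^-$ has norm at most $\theta$ on $\Psi_-^\perp$.

Let $\Psi$ be orthogonal to $\Psi_+$ and $\Psi_-$. Then $\hat\Pi_1^\pm\Psi\perp\Psi_\pm$. The ranges of $\hat\Pi^+$ and $\hat\Pi^-$ are orthogonal, so
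\[
\|\hat\Pi\Psi\|^2=\sum_\pm\|\hat\Pi^\pm\hat\Pi_1^\pm\Psi\|^2\le\theta^2\sum_\pm\|\hat\Pi_1^\pm\Psi\|^2\le\theta^2\|\Psi\|^2.
\]
Together with \eqref{eq:union}, this gives $(1-\theta)^2\|\Psi\|^2\le C\langle\Psi,\hat H\Psi\rangle$. Since $\hat H\Psi_\pm=0$, (c) follows, and Theorem \ref{thm:main} is proved.\qed

\subsection{The Charge Gap}
Now let $F\ge1$. The operator $\hat m_{a,x}=\hat\rho\big(n(e_{+,a,x})+n(e_{-,a,x})\big)$ has integer spectrum, so $\pm\hat m_{a,x}\le\hat m_{a,x}^2$. We also have $\|\varphi_{+,a,x}\|=\|\varphi_{-,a,x}\|\le1$. By \eqref{eq:frame} and Proposition \ref{prop:local},
\[
\pm(\hat N-FMN_\vk)=\pm\sum_{a,x}\|\varphi_{+,a,x}\|^2\,\hat m_{a,x}\le\sum_{a,x}\hat m_{a,x}^2\le C\hat H.
\]
Since $\hat N$ commutes with $\hat H$, this is the first inequality in Theorem \ref{thm:flavor}.

\subsection{The Neutral Gap with Several Flavors}
Let $\hat C=\sum_Y\hat\rho(Y)^\dag\hat\rho(Y)$ be the Casimir operator, where $Y$ runs over a Hilbert--Schmidt orthonormal basis of $\fsl(\h_+)\oplus\fsl(\h_-)$. On a nontrivial irreducible representation of $\fsl_n$ with highest weight $\lambda$, the Casimir eigenvalue is at least $\sum_{i<j}(\lambda_i-\lambda_j)\ge n-1$. So the nonzero eigenvalues of $\hat C$ are at least $MN_\vk-1$.

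For each $x\in\mc C$, consider the linear map $Z\mapsto\hat\rho(\tau_xZ^\circ\tau_x^{-1})\Psi$ on block diagonal operators. Its restriction to $\fsl(\h_+)\oplus\fsl(\h_-)$ has squared Hilbert--Schmidt norm $\langle\Psi,\hat C\Psi\rangle$. The Hilbert--Schmidt norm of the full map can be computed in the Parseval frame $\kb{\varphi_i}{\varphi_j}$, where $i$ and $j$ lie in the same sector. Summing over $x$, and using \eqref{eq:path} and Proposition \ref{prop:local}, we get
\[
N_\vk\langle\Psi,\hat C\Psi\rangle\le\sum_{i,j}\big|\,\kb{\varphi_i}{\varphi_j}^\circ\big|_\Psi^2\le CN_\vk^2L^2\mc E^2.
\]
Hence $\hat H\ge c\,(L^{-2}N_\vk^{-1}\hat C+|\hat N-FMN_\vk|)$. The two operators on the right commute, and their joint kernel is $\mc G$ by \eqref{eq:G}. This proves $\hat H\ge cL^{-2}(1-\hat P_{\mc G})$ and $\ker\hat H=\mc G$.

For the upper bound we use a spin wave, as in \cite{TBGV}. Let $F\ge2$, let $\xi_1,\xi_2\in\CC^F$ be orthonormal, and let $\Psi_0$ be a ferromagnetic Slater determinant with $W_+=\CC\xi_1$. For $Y\in\End(\h_+)$, put
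\[
\Phi(Y)=\mathrm d\Gamma(Y\otimes\kb{\xi_2}{\xi_1})\Psi_0.
\]
Then $\|\Phi(Y)\|=\|Y\|_{\rm HS}$, and $\hat\rho(Z)\Phi(Y)=\Phi([Z_+,Y])$ for balanced $Z$. A traceless $Y$ is a sum of such commutators, so $\Phi(Y)\perp\mc G$.

Take $Y=T_\vp P_+$, where $\vp=\mathbf g_j/n_j$ and $n_j=L$. For large $L$, this operator is traceless and $\|Y\|^2_{\rm HS}\ge N_\vk/2$. Let $P$ be the projection of $L^2(\TT;\CC^d)$ onto $\h$, and write $\mathsf e_\vq=e^{-i\vq\cdot\vr}$. Then
\[
[T_\vq,T_\vp]=P\mathsf e_\vp(1-P)\mathsf e_\vq P-P\mathsf e_\vq(1-P)\mathsf e_\vp P.
\]
Let $\psi,\psi'$ run over an orthonormal basis of $\h$ consisting of Bloch waves. By Assumption \ref{as:bands}, $|\TT|\,\|\psi\|_\infty^2\le C$ and $\|(1-P)\mathsf e_{\pm\vp}\psi'\|\le C|\vp|$. Parseval's identity on $\TT$ gives
\[
\sum_{\vq\in\K+\Gamma^*}\|P\mathsf e_\vq(1-P)\mathsf e_{\pm\vp} P\|_{\rm HS}^2\le\sum_{\psi,\psi'}|\TT|\,\|\psi\|_\infty^2\|(1-P)\mathsf e_{\pm\vp}\psi'\|^2\le CN_\vk^2|\vp|^2.
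\]
After taking an adjoint, this bounds both terms of the commutator. Since $\hat V$ is bounded,
\[
\langle\Phi(Y),\hat H\Phi(Y)\rangle\le CN_\vk|\vp|^2\le CL^{-2}\|\Phi(Y)\|^2.
\]
This completes the proof of Theorem \ref{thm:flavor}.\qed

\section{Applications to TBG and eTTG}\label{sec:appl}

The chiral single particle Hamiltonian is $\left[\begin{smallmatrix}0&D^\dag\\D&0\end{smallmatrix}\right]$. For TBG,
\[
D=\begin{bmatrix}2D_{\bar z}&\alpha U(\vr)\\\alpha U(-\vr)&2D_{\bar z}\end{bmatrix},\qquad2D_{\bar z}=-i(\partial_1+i\partial_2),\qquad\alpha\in\CC.
\]
The potential $U$ is smooth and satisfies $U(\vr+x)=e^{i\mathbf K\cdot x}U(\vr)$ for $x\in\Gamma$, where $3\mathbf K\in\Gamma^*$. Conjugating by $\operatorname{diag}(e^{i\mathbf K\cdot\vr},e^{-i\mathbf K\cdot\vr})$ brings $D$ to the form $2D_{\bar z}+\mc V(\vr)$, where $\mc V$ is periodic and traceless and $\mc V(-\vr)=\mc V(\vr)^\top$. The operator for eTTG at parameter $\sqrt2\alpha$ is obtained by letting $\mc V$ act in the representation $\Sym^2\CC^2$ of $\fsl_2$. This is the correspondence of Popov and Tarnopolsky \cite{PT}; see also \cite[Section 3.2]{BLS}. We use these periodic forms, in which the layer symmetry fixes $\vk=0$.

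The parameter is \emph{magic} if $D\psi=0$ has a nonzero Bloch solution for every $\vk$. These solutions form $E_\vk^+$, and the solutions of $D^\dag\psi=0$ form $E_\vk^-$. Where a dispersive band touches zero, $E_\vk^\pm$ is defined by continuity, as in \cite{BLS}.

\begin{theo}\label{thm:tbg}
Consider TBG or eTTG at any magic parameter, and let $F\ge1$. Then the conclusions of Theorem \ref{thm:flavor} hold for all $n_1,n_2\ge1$. If $F=1$, there is $\gamma>0$ such that, for all $n_1,n_2\ge1$,
\[
\ker\hat H=\operatorname{span}\{\Psi_+,\Psi_-\},\qquad\operatorname{Spec}\hat H\subset\{0\}\cup[\gamma,\infty).
\]
\end{theo}

\subsection{The Flat Bands Lie in a Line Bundle}
The operator $D$ defines a holomorphic structure on the trivial bundle over the elliptic curve $\RR^2/\Gamma$. Call the resulting bundle $\mathsf E$ for TBG. For eTTG it is $\Sym^2\mathsf E$. Bloch solutions of momentum $\vk$ are the holomorphic sections of this bundle twisted by a flat line bundle $\mc O_\vk$, and the $\mc O_\vk$ are pairwise non-isomorphic. The next lemma restates the theta function description of the flat bands \cite{TKV,BHZ,PT}. We include a proof that covers all cases.

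\begin{lemm}\label{lem:line}
At a magic parameter there is a holomorphic line subbundle $\mathsf F$ of positive degree such that $E_\vk^+=H^0(\mathsf F\otimes\mc O_\vk)$ for all $\vk$. Assumptions \ref{as:bands} and \ref{as:symm} hold.
\end{lemm}
\begin{proof}
The bundle $\mathsf E$ has rank two and degree zero. By the Riemann--Roch theorem, its twist by a line bundle of degree one has two independent sections. Their wedge product is a section of a line bundle of degree two, so it vanishes somewhere. Hence a nontrivial combination of the two sections has a zero. After undoing the twist, this combination determines a line subbundle $\mathsf F_0\subset\mathsf E$ of degree $\mu\ge0$.

Thus $\mathsf E$ has a filtration whose quotients are line bundles of degrees $\mu,-\mu$, and $\Sym^2\mathsf E$ has one with degrees $2\mu,0,-2\mu$. After twisting by $\mc O_\vk$, a line bundle of negative degree has no nonzero section. One of degree zero has a nonzero section for at most one $\vk$. So at a magic parameter $\mu>0$. Moreover, for all but at most one $\vk$, every solution lies in $\mathsf F=\mathsf F_0$ for TBG, and in $\mathsf F=\mathsf F_0^2$ for eTTG.

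The space $H^0(\mathsf F\otimes\mc O_\vk)$ has dimension $M=\deg\mathsf F$ for every $\vk$. These spaces are the kernels, of constant dimension, of a smooth family of elliptic operators. They therefore have smooth local bases.

Let $\varepsilon$ be the matrix $\left[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right]$ for TBG, and its symmetric square for eTTG. Then $\varepsilon\mc V^\top\varepsilon^{-1}=-\mc V$. So the map $v(\vr)\mapsto\varepsilon v(-\vr)$ anticommutes with $D$ and $D^\dag$. The map $v(\vr)\mapsto\overline{v(-\vr)}$ conjugates $D$ to $D^\dag$. The first map, acting on each sublattice, is $\mc L$. The second, combined with the exchange of sublattices, is $\mc Q$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:tbg}}
We first determine the Lie algebra of the densities. The argument applies to the flat-band space over a torus $\TT$, over the plane, and over a cylinder $\RR^2/\ZZ n_j\mathbf v_j$. It starts from the classical fact that an operator is determined by its Berezin symbol; compare \cite{BMS}.

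By Lemma \ref{lem:line}, the $+$ sector consists of holomorphic sections of a line bundle. On a small disc with holomorphic frame $\chi$, each $\psi$ in this sector has the form $\psi(\vr)=\langle K_z,\psi\rangle\chi(\vr)$. Here $z$ is the complex coordinate of $\vr$, and the vector $K_z$ is antiholomorphic in $z$. By the identity theorem, the $K_z$ span a dense subspace of the sector. We have
\[
B_\vr P_+=|\chi(\vr)|^2\,\kb{K_z}{K_z}.
\]
Suppose that a bounded operator $Y$ on the $+$ sector satisfies $\tr(YB_\vr P_+)=0$ for all $\vr$. The function $\langle K_z,YK_{z'}\rangle$ is holomorphic in $(z,\bar z')$ and vanishes for $z=z'$. It therefore vanishes identically, and $Y=0$. By the Hahn--Banach theorem, the operators $B_\vr P_+$ span a dense subspace of the trace class.

Put $Y^t=\mc JY^\dag\mc J^{-1}$. Since $\mc J$ commutes with $B_\vr$, the closed span of the $B_\vr$ consists of all operators $Y\oplus Y^t$ with $Y$ of trace class. The linear map $Y\mapsto Y^t$ reverses products, so
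\[
[Y\oplus Y^t,Z\oplus Z^t]=[Y,Z]\oplus\big(-[Y,Z]^t\big).
\]
Adding and subtracting $[Y,Z]\oplus[Y,Z]^t$, we see that the closed Lie algebra generated by the $B_\vr$ contains all operators $[Y,Z]\oplus0$ and $0\oplus[Y,Z]^t$.

On a torus, this Lie algebra therefore consists of all balanced operators. By \eqref{eq:G}, $\ker\hat H=\mc G$ for every grid and every $F$. On the plane and on a cylinder, the commutant of the $B_\vr$ is spanned by $P_\pm$. For the plane this is the conclusion of Lemma \ref{lem:commutant}. Sections \ref{sec:local} and \ref{sec:proof} then give all the claimed bounds for $\ell\ge\ell_0$.

Next fix $n_1<\ell_0$ and let $n_2$ grow. In those two sections, replace the plane by the cylinder $\RR^2/\ZZ n_1\mathbf v_1$, the lattice $\Gamma$ by $\Gamma/\ZZ n_1\mathbf v_1$, and $\ell$ by $n_2$. Replace the $\phi_i$ by their periodizations on the cylinder, discarding those that vanish. These again form a Parseval frame of translates of finitely many rapidly decaying smooth functions. The sectors are still infinite dimensional, translates along $\mathbf v_2$ are still linearly independent, and we have just identified the commutant. These are the only properties of the plane used in the proofs. So the bounds hold for this $n_1$ and all large $n_2$. The same is true with $n_1$ and $n_2$ exchanged.

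Only finitely many grids remain. On each of them $\ker\hat H=\mc G$, and this space is half filled. The bounds therefore extend to them after adjusting the constants.\qed

\appendix

\section{Proof of Lemma \ref{lem:lie}}\label{app:lie}

The Lie algebra $\g$ is closed under adjoints. It is spanned by $\mc P$ and the commutators $[X,Y]$ with $X\in\mc P$ and $Y\in\g$. In particular, it is spanned by operators of rank at most $2d$. Let $\mc A$ be the unital associative algebra generated by $\g$. By the bicommutant theorem, $\mc A$ is weakly dense in the algebra of bounded operators that preserve every $V_j$.

Fix $i$ and choose $X\in\mc P$ that is nonzero on $V_i$. Let $R$ be the range of $X$, let $p$ be the projection onto $R$, and put $R_i=R\cap V_i\neq0$. The map $\operatorname{ad}X$ is diagonalizable with finitely many real eigenvalues. Splitting them by sign gives
\[
\g=\n^\dag\oplus\mathfrak z\oplus\n,
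\]
where $\mathfrak z$ is the centralizer of $X$ and $\n$ corresponds to the positive eigenvalues. An element of $\n$ raises the eigenvalue of $X$. Since $X\ge0$, \emph{its range lies in $R$}. Elements of $\mathfrak z$ also preserve $R$. By the Poincar\'e--Birkhoff--Witt theorem, $\mc A$ is spanned by products $a_-a_+$, where $a_-$ is a product of elements of $\n^\dag$ and $a_+$ is a product of elements of $\mathfrak z\oplus\n$.

\emph{Step 1: $\n$ is large.}
Every $Y\in\n$ satisfies $Y^\dag=Y^\dag p$. Hence the dense subspace $\mc AR_i$ of $V_i$ is contained in the span of $R_i$ and $\n^\dag R_i$. It follows that $\dim V_i\le d+d\dim(\n|_{V_i})$, and so
\begin{equation}\label{eq:nlarge}
\dim(\n|_{V_i})\ge5d^4-1\ge2d^4+d+1.
\end{equation}

\emph{Step 2: $\g$ contains a copy of $\fsl_3$.}
The factors of $a_+$ preserve $R$, and so do the adjoints of the factors of $a_-$. Hence $pa_-a_+p$ is the product of the compressions of these factors to $R$. Thus $p\mc Ap$ is generated by $p$ and $p\g p$. Since $R$ is finite dimensional, weak density gives $p\mc Ap\supset\End(R_i)$.

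Choose $X_1=X,X_2,\dots,X_r\in\g$, each of rank at most $2d$, whose compressions form a basis of $p\g p$. Then $r\le d^2$. The associative algebra $\mc A_1$ that they generate contains $p$, which is a polynomial in $X$. It therefore contains $\End(R_i)$. Put
\[
\mc Y=\{Y\in\g:YX_t=0\text{ for }t=1,\dots,r\}.
\]
For $Y\in\mc Y$ we have $X_tY=[X_t,Y]\in\mc Y$. So $\mc Y$ is stable under left multiplication by $\mc A_1$.

Elements of $\n$ have range in $R$, so $\mc Y\cap\n$ has codimension at most $r\cdot2d\cdot d\le2d^4$ in $\n$. By \eqref{eq:nlarge}, its restriction to $V_i$ has dimension at least $d+1$. The restriction of $Y\in\n$ is determined by the vectors $Y^\dag v$, where $v$ runs over an orthonormal basis of $R_i$. This basis has at most $d$ elements. So for one of them, the space $\{Y^\dag v:Y\in\mc Y\cap\n\}\subset V_i$ contains two orthonormal vectors $w_1,w_2$. They are orthogonal to $R$, because $YX=0$. Since $\kb vv\in\mc A_1$, both $\kb v{w_1}$ and $\kb v{w_2}$ belong to $\g$. Together with their adjoints they generate $\fsl(W_0)$, where $W_0=\operatorname{span}\{v,w_1,w_2\}$.

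\emph{Step 3: enlarging the subspace.}
Suppose that $\fsl(W)\subset\g$, where $3\le\dim W<\infty$. Let $T\in\g$, and let $u,v,w\in W$ be orthonormal. Then
\[
\big[[T,\kb uv],\kb vw\big]=\kb{Tu}w-\langle v,Tv\rangle\kb uw-\langle w,Tu\rangle\kb vv.
\]
Let $u'$ be the component of $Tu$ orthogonal to $W$. The right side differs from $\kb{u'}w$ by an element of $\fsl(W)$. Hence $\kb{u'}w$ and its adjoint lie in $\g$, and therefore $\fsl(W+\CC Tu)\subset\g$.

Put $D_i=\mc AW_0$. This subspace is invariant and dense in $V_i$. Each of its finite dimensional subspaces is contained in one obtained from $W_0$ by finitely many such enlargements. This proves the lemma.\qed

\end{document}
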